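\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Spec}{Spec}

\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{notn}[thm]{Notation}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof for powers of fiber products]{A short proof of the depth and regularity formulas for powers of fiber products}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Do, Nguyen and Seyed Fakhari expressed the depth and regularity of the symbolic powers of a fiber product of homogeneous ideals in terms of its two factors. We give a short proof of their theorem, over any field, using only textbook facts. The same argument yields their regularity formula for ordinary powers.
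\end{abstract}

\maketitle

\section{Introduction}

Let $R$ and $S$ be standard graded polynomial rings of positive dimension over a field $\kk$, with graded maximal ideals $\mm$ and $\nn$, and let $I\subseteq\mm$ and $J\subseteq\nn$ be homogeneous ideals. The pairs in $R/I\times S/J$ with equal constant terms form the fiber product of these two algebras over $\kk$. This ring is the quotient of $T=R\otimes_\kk S$ by
\[
F=I+J+\mm\nn,
\]
and $F$ is called the \emph{fiber product} of $I$ and $J$. Its ordinary powers were studied in \cite{NV,TS}. The regularity of its symbolic powers was computed for edge ideals in \cite{KKS}, for squarefree monomial ideals in \cite{OR}, and in general by Do, Nguyen and Seyed Fakhari \cite{DNS}. Our purpose is to give a short proof of their main theorem.

\begin{thm}[= Theorem \ref{thm_symbolic}]
\label{thm_main}
Suppose that $R/I$ and $S/J$ have positive depth. Then for every $s\ge1$,
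\begin{align*}
\depth(T/F^{(s)})&=1,\\
\reg F^{(s)}&=\max_{1\le i\le s}\left\{2s,\ \reg I^{(i)}+s-i,\ \reg J^{(i)}+s-i\right\}.
\end{align*}
\end{thm}

This is \cite[Theorem 1.1]{DNS} without the hypotheses $I\subseteq\mm^2$ and $J\subseteq\nn^2$. The proof has two steps. First, a direct argument with nonzerodivisors gives $F^{(s)}=P\cap Q$, where
\[
P=\nn^s+\sum_{i=1}^sI^{(i)}\nn^{s-i},\qquad Q=\mm^s+\sum_{i=1}^sJ^{(i)}\mm^{s-i}.
\]
Second, $T/(P+Q)$ embeds in the first local cohomology module of $T/F^{(s)}$, and its top graded component is $(R/I)_{s-1}\otimes_\kk(S/J)_{s-1}$, in degree $2s-2$. This component accounts for both the depth and the term $2s$. The other terms are read off from $T/P$ and $T/Q$.

The original proof also uses the exact sequence of this intersection, as did Kumar, Kumar and Sarkar \cite[Theorem 3.2]{KKS} for edge ideals. The saving lies in what the sequence needs as input. In \cite{DNS}, the intersection is obtained by determining $\Ass(T/F)$ from a theorem on associated primes of tensor products \cite[Theorem 2.5]{HNTT}, and then applying the binomial theorem for symbolic powers \cite[Theorem 4.1]{HJKN}. The bound $\reg F^{(s)}\ge2s$ is obtained by decomposing $F^{(s)}$ a second time, as a double sum, and extracting a minimal generator of degree $2s$ \cite[Lemmas 3.6 and 4.2]{DNS}. None of these steps is needed here.

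Our second step has precedents. For squarefree monomial ideals, the top degree of $T/(P+Q)$ was found in \cite[Lemma 3.1]{KKS}, and O'Rourke \cite{OR} detected the extra local cohomology with degree complexes. For ordinary powers, Tian and Shen \cite[Section 2]{TS}, extending work of Lu, constructed a \v{C}ech class of bidegree $(s-1,s-1)$. They also used a splitting like \eqref{eq_slices} below, as does \cite[Lemma 2.12]{DNS} when $\dim S=1$.

Our argument applies to ordinary powers as well, because $F^s$ is an intersection of the same shape: one replaces $I^{(i)}$ by $\mm^{s-i}I^i$ and $J^{(i)}$ by $\nn^{s-i}J^i$. We thus recover \cite[Proposition 1.3, Theorems 1.4 and 1.5]{DNS}.

\begin{thm}[= Theorem \ref{thm_ordinary}]
\label{thm_main_ordinary}
Suppose that $I\subseteq\mm^2$ and $J\subseteq\nn^2$. Then for every $s\ge1$,
\[
\reg F^s=\max_{1\le i\le s}\left\{2s,\ \reg(\mm^{s-i}I^i)+s-i,\ \reg(\nn^{s-i}J^i)+s-i\right\}.
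\]
If $I$ or $J$ is nonzero, the term $2s$ can be omitted, and $\depth(T/F^s)=0$ for $s\ge2$. If $R/I$ or $S/J$ has depth zero, then $F^{(s)}=F^s$ and $\depth(T/F^s)=0$ for all $s\ge1$.
\end{thm}

In \cite[Section 5]{DNS} this formula has a separate and longer proof. There the upper bound comes from a filtration of Nguyen and Vu \cite{NV}, and the lower bound from an analysis of $\left((I+\nn)^s\cap(J+\mm)^s\right)/F^s$. We use neither.

\medskip
\noindent{\bf Organization}. Section \ref{sect_background} lists the standard facts that we use. The intersection formulas are proved in Section \ref{sect_decomposition}, and Theorems \ref{thm_main} and \ref{thm_main_ordinary} in Sections \ref{sect_symbolic} and \ref{sect_ordinary}. The proof of Theorem \ref{thm_main} consists of Lemmas \ref{lem_symbolic} and \ref{lem_invariants}. Section \ref{sect_remark}, which is not needed for these results, answers a question of \cite{DNS} about the term $2s$.

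\section{Background}
\label{sect_background}

Our general references are \cite{BS,Eis}. Let $M$ be a finitely generated graded module over a standard graded polynomial ring $A$ with graded maximal ideal $A_+$. Then
\[
\depth M=\inf\{j\mid H^j_{A_+}(M)\ne0\},\qquad
\reg M=\sup\{j+d\mid H^j_{A_+}(M)_d\ne0\}.
\]
Thus $\reg0=-\infty$, and the regularity of a nonzero module of finite length is its top degree. A nonzero proper homogeneous ideal $K$ has $\reg K=\reg(A/K)+1$. For a graded exact sequence $0\to N\to M\to C\to0$, the long exact sequence of local cohomology gives
\begin{equation}
\label{eq_reg}
\reg N\le\max\{\reg M,\ \reg C+1\},\qquad \reg M\le\max\{\reg N,\ \reg C\}.
\end{equation}

\subsection{Symbolic powers}
We call a ring element \emph{regular} on a module if it acts injectively. It may be a unit, and it need not be homogeneous. As in \cite{DNS}, the symbolic powers of a proper homogeneous ideal $K\subseteq A$ are
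\[
K^{(s)}=\bigcap_{\qq\in\Ass(A/K)}(K^sA_\qq\cap A).
\]
They form a descending chain of homogeneous ideals, with $K^{(1)}=K$. An element $f$ lies in $K^{(s)}$ exactly when $K^s:f$ is contained in no associated prime of $A/K$. By prime avoidance,
\begin{equation}
\label{eq_symbolic}
K^{(s)}=\{f\in A\mid wf\in K^s\text{ for some $w\in A$ regular on }A/K\}.
\end{equation}
Since products of regular elements are regular and $K^{(s)}$ is finitely generated, we obtain:
\begin{enumerate}
\item[(S1)] Every element regular on $A/K$ is regular on $A/K^{(s)}$.
\item[(S2)] Some element $w$ regular on $A/K$ satisfies $wK^{(s)}\subseteq K^s$.
\end{enumerate}

\subsection{The bigrading}
Throughout, $R,S,T,I,J,F$ are as in the first paragraph of the introduction. Ideals of $R$ and $S$ keep their names when extended to $T$, and $\pp=\mm+\nn$. We give $R_a\otimes_\kk S_b\subseteq T$ the bidegree $(a,b)$, and call $b$ its \emph{$S$-degree}. Comparing bidegrees shows that $\mm^s\cap\nn^s=\mm^s\nn^s$. Hence, for ideals $G\subseteq\mm^s$ and $H\subseteq\nn^s$ of $T$, the modular law gives
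\begin{equation}
\label{eq_modular}
(G+\nn^s)\cap(H+\mm^s)=G+H+\mm^s\nn^s.
\end{equation}
In particular, $F=(I+\nn)\cap(J+\mm)$. So $T/F$ embeds in $R/I\times S/J$, and $F\cap R=I$.

\section{Decompositions as intersections}
\label{sect_decomposition}

\begin{notn}
\label{notn_PQ}
Fix $s\ge1$. Given chains of proper homogeneous ideals $K_1\supseteq\cdots\supseteq K_s$ in $R$ and $L_1\supseteq\cdots\supseteq L_s$ in $S$, put
\[
P=\nn^s+\sum_{i=1}^sK_i\nn^{s-i},\qquad Q=\mm^s+\sum_{i=1}^sL_i\mm^{s-i}.
\]
\end{notn}

The ideal $P$ contains everything of $S$-degree at least $s$. Since the $K_i$ descend, its part of $S$-degree $s-i$ is $K_i\otimes_\kk S_{s-i}$ for $1\le i\le s$. The ideal $Q$ has the symmetric description. Therefore
\begin{equation}
\label{eq_slices}
T/P=\bigoplus_{i=1}^s(R/K_i)\otimes_\kk S_{s-i},\qquad
T/Q=\bigoplus_{i=1}^sR_{s-i}\otimes_\kk(S/L_i),
\end{equation}
as graded modules over $R$ and over $S$, respectively.

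Both kinds of powers of $F$ have the form $P\cap Q$.

\begin{lem}
\label{lem_symbolic}
Suppose that $R/I$ and $S/J$ have positive depth. For $K_i=I^{(i)}$ and $L_i=J^{(i)}$, we have $F^{(s)}=P\cap Q$.
\end{lem}

\begin{lem}
\label{lem_ordinary}
Suppose that $I\subseteq\mm^2$ and $J\subseteq\nn^2$. For $K_i=\mm^{s-i}I^i$ and $L_i=\nn^{s-i}J^i$, we have $F^s=P\cap Q$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem_symbolic}]
Choose $x\in\mm\subseteq R$ regular on $R/I$. Multiplying $x^s$ by elements supplied by (S2), we get $u\in\mm\subseteq R$, regular on $R/I$, with $u\in\mm^s$ and $uI^{(i)}\subseteq\mm^sI^i$ for $1\le i\le s$. Then
\[
uP\subseteq\sum_{i=0}^sI^i\mm^s\nn^{s-i}\subseteq F^s.
\]
In the same way, some $v\in\nn\subseteq S$ is regular on $S/J$ and satisfies $vQ\subseteq F^s$. The element $u+v$ acts on $R/I\times S/J$ as $(u,v)$, so it is regular on $T/F$. Since $(u+v)(P\cap Q)\subseteq F^s$, formula \eqref{eq_symbolic} gives $P\cap Q\subseteq F^{(s)}$.

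For the converse it suffices, by symmetry, to prove $F^{(s)}\subseteq P$. We have $F^s\subseteq(I+\nn)^s\subseteq P$. So by \eqref{eq_symbolic} we need only show that each $w\in T$ regular on $T/F$ is regular on $T/P$. Write $w=w_0+w_1$ with $w_0\in R$ and $w_1\in\nn T$. For $r\in R$,
\[
w_0r\in I\ \Longrightarrow\ wxr\in I+\mm\nn\subseteq F\ \Longrightarrow\ xr\in F\cap R=I\ \Longrightarrow\ r\in I.
\]
Thus $w_0$ is regular on $R/I$, hence on $T/P$ by (S1) and \eqref{eq_slices}. As $w_1$ is nilpotent in $T/P$, the sum $w_0+w_1$ is regular on $T/P$ too.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_ordinary}]
The chains descend because $I\subseteq\mm$ and $J\subseteq\nn$. The ideal $F^s$ is the sum of the terms $I^iJ^j(\mm\nn)^{s-i-j}$ with $i+j\le s$. Since $IJ\subseteq(\mm\nn)^2$, a term with $i,j\ge1$ lies in the term indexed by $(i-1,j-1)$. We obtain the expansion of \cite[Lemma 2.10]{DNS}, namely $F^s=G+H+\mm^s\nn^s$, where
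\[
G=\sum_{i=1}^sI^i(\mm\nn)^{s-i}\subseteq\mm^s,\qquad H=\sum_{i=1}^sJ^i(\mm\nn)^{s-i}\subseteq\nn^s.
\]
Now $P=G+\nn^s$ and $Q=H+\mm^s$, so the assertion is \eqref{eq_modular}.
\end{proof}

\section{Depth and regularity of symbolic powers}
\label{sect_symbolic}

\begin{thm}
\label{thm_symbolic}
Suppose that $R/I$ and $S/J$ have positive depth. Then for every $s\ge1$, we have $\depth(T/F^{(s)})=1$ and
\[
\reg F^{(s)}=\max_{1\le i\le s}\left\{2s,\ \reg I^{(i)}+s-i,\ \reg J^{(i)}+s-i\right\}.
\]
\end{thm}

What remains of the proof holds for arbitrary chains of ideals.

\begin{lem}
\label{lem_invariants}
In Notation \ref{notn_PQ}, put $W=P\cap Q$.
\begin{enumerate}[\quad\rm(i)]
\item We have
\[
\max\{2s,\ \reg W\}=\max_{1\le i\le s}\left\{2s,\ \reg K_i+s-i,\ \reg L_i+s-i\right\}.
\]
\item If all the rings $R/K_i$ and $S/L_i$ have positive depth, then $\depth(T/W)=1$ and $\reg W\ge2s$.
\end{enumerate}
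\end{lem}

\begin{proof}
With $M=T/P\oplus T/Q$ and $C=T/(P+Q)$, there is an exact sequence
\begin{equation}
\label{eq_sequence}
0\longrightarrow T/W\longrightarrow M\longrightarrow C\longrightarrow0.
\end{equation}
In $T/P$ the ideals $\pp$ and $\mm$ have the same radical, so $H^j_\pp(T/P)=H^j_\mm(T/P)$ can be computed over $R$. Likewise, $H^j_\pp(T/Q)$ can be computed over $S$. By \eqref{eq_slices}, we have an isomorphism of graded vector spaces
\begin{equation}
\label{eq_cohomology}
H^j_\pp(M)\cong\bigoplus_{i=1}^s\Bigl(H^j_\mm(R/K_i)\otimes_\kk S_{s-i}\Bigr)\oplus\bigoplus_{i=1}^s\Bigl(R_{s-i}\otimes_\kk H^j_\nn(S/L_i)\Bigr).
\end{equation}
Since $\mm^s+\nn^s\subseteq P+Q$, the module $C$ lives in bidegrees $(a,b)$ with $a,b\le s-1$. So it has finite length and $\reg C\le2s-2$. In bidegree $(s-1,s-1)$, the components of $P$ and $Q$ are $(K_1)_{s-1}\otimes_\kk S_{s-1}$ and $R_{s-1}\otimes_\kk(L_1)_{s-1}$. Hence
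\begin{equation}
\label{eq_top}
C_{2s-2}=(R/K_1)_{s-1}\otimes_\kk(S/L_1)_{s-1}.
\end{equation}

(i) Applying \eqref{eq_reg} to \eqref{eq_sequence}, and then using \eqref{eq_cohomology}, we get
\begin{align*}
\max\{2s-1,\ \reg(T/W)\}&=\max\{2s-1,\ \reg M\}\\
&=\max_{1\le i\le s}\{2s-1,\ \reg(R/K_i)+s-i,\ \reg(S/L_i)+s-i\}.
\end{align*}
Add $1$ to pass from quotients to ideals. Here $W\supseteq\mm^s\nn^s$ is nonzero. A zero ideal $K_i$ or $L_i$ contributes only $s-i<2s-1$ to the last maximum, so it can be ignored.

(ii) By \eqref{eq_cohomology} we have $H^0_\pp(M)=0$. So \eqref{eq_sequence} gives $H^0_\pp(T/W)=0$ and a graded injection $C\hookrightarrow H^1_\pp(T/W)$. A standard graded algebra of positive depth is nonzero in every nonnegative degree, so $C_{2s-2}\ne0$ by \eqref{eq_top}. Thus $H^1_\pp(T/W)_{2s-2}\ne0$, which shows that $\depth(T/W)=1$ and $\reg(T/W)\ge2s-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_symbolic}]
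Take $K_i=I^{(i)}$ and $L_i=J^{(i)}$, so that $W=F^{(s)}$ by Lemma \ref{lem_symbolic}. All the rings $R/K_i$ and $S/L_i$ have positive depth by (S1). The two parts of Lemma \ref{lem_invariants} now give the theorem.
\end{proof}

\section{Depth and regularity of ordinary powers}
\label{sect_ordinary}

\begin{thm}
\label{thm_ordinary}
Suppose that $I\subseteq\mm^2$ and $J\subseteq\nn^2$, and let $s\ge1$.
\begin{enumerate}[\quad\rm(i)]
\item We have
\[
\reg F^s=\max_{1\le i\le s}\left\{2s,\ \reg(\mm^{s-i}I^i)+s-i,\ \reg(\nn^{s-i}J^i)+s-i\right\}.
\]
If $I$ or $J$ is nonzero, the term $2s$ can be omitted.
\item If $I$ or $J$ is nonzero and $s\ge2$, then $\depth(T/F^s)=0$.
\item If $R/I$ or $S/J$ has depth zero, then $I$ or $J$ is nonzero, $F^{(s)}=F^s$, and $\depth(T/F^s)=0$.
\end{enumerate}
\end{thm}

\begin{proof}
Take the chains of Lemma \ref{lem_ordinary}, so that $F^s=P\cap Q$.

(i) Since $0\ne F^s\subseteq\pp^{2s}$, we have $\reg F^s\ge2s$, and the formula is Lemma \ref{lem_invariants}(i). If, say, $I\ne0$, then the term $\reg I^s$ is already at least $2s$.

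(ii) We find a socle element in the same place as \cite[Proposition 5.1]{DNS}. Say $I\ne0$. Let $f$ be a nonzero form of least degree in $I^{s-1}\subseteq R$, and let $y$ be a variable of $S$. Then $f\notin\mm I^{s-1}=K_{s-1}$, so $fy\notin P$ by \eqref{eq_slices}, and hence $fy\notin F^s$. However,
\[
\pp fy\subseteq I^{s-1}\mm\nn+I^{s-1}\nn^2\subseteq I^{s-1}\mm\nn+I^{s-2}(\mm\nn)^2\subseteq F^s.
\]

(iii) Say $r\in R\setminus I$ is a form with $\mm r\subseteq I$. Then $I\ne0$, and $r\in\mm$ because $I\ne\mm$. So $\pp r\subseteq F$ and $r\notin F$, that is, $\pp\in\Ass(T/F)$. Since $F^s$ is homogeneous, it follows that $F^{(s)}\subseteq F^sT_\pp\cap T=F^s$. We have also shown that $\depth(T/F)=0$, and (ii) covers $s\ge2$.
\end{proof}

\section{A remark on unmixed ideals}
\label{sect_remark}

Call an ideal \emph{unmixed} if it has no embedded primes. By \cite[Corollary 1.2]{DNS}, the term $2s$ in Theorem \ref{thm_symbolic} is redundant when $I\subseteq\mm^2$ is a nonzero unmixed monomial ideal. The next result removes the word ``monomial'' and answers \cite[Question 6.4]{DNS}. It uses the classical device of restricting to secant and tangent lines.

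\begin{prop}
Let $I\subseteq\mm^2$ be a nonzero unmixed homogeneous ideal of $R$, and let $s\ge1$. Then $I^{(s)}$ has a minimal generator of degree at least $2s$. In particular, $\reg I^{(s)}\ge2s$.
\end{prop}

\begin{proof}
Suppose that $N=I^{(s)}$ is generated in degrees less than $2s$. We have $I^s\subseteq N$, and by (S2), $uN\subseteq I^s$ for some $u$ regular on $R/I$. These are the only properties of $N$ and $u$ that we use, and they survive extension to $\overline\kk$. So do the hypotheses on $I$, as $(R/I)\otimes_\kk\overline\kk$ is free and integral over $R/I$. We may therefore assume that $\kk$ is algebraically closed. Let $X\subseteq\kk^{\dim R}$ be the zero set of $I$. Its subset $U=\{p\in X\mid u(p)\ne0\}$ is dense.

\medskip
\noindent\textbf{Claim.} Let $\varphi\colon R\to\kk[t]$ be restriction to an affine line. If $\varphi(I)\subseteq(q)$ for a polynomial $q$ of degree $2$ coprime to $\varphi(u)$, then the line lies in $X$.
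\medskip

Indeed, $uN\subseteq I^s$ gives $\varphi(N)\subseteq(q^s)$. The degrees of the generators force $\varphi(N)=0$, and then $I^s\subseteq N$ gives $\varphi(I)=0$.

The claim applies with $q=t(t-1)$ to the line through two distinct points of $U$. Thus $(1-t)p+tp'\in X$ for all $t\in\kk$ and $p,p'\in U$, and by density for all $p,p'\in X$. As $0\in X$, the set $X$ is a linear subspace. Hence $\sqrt I$ is a prime ideal generated by linear forms, and the unmixed ideal $I$ is primary.

Now fix $p\in U$. The claim applies with $q=t^2$ to every line through $p$ in a Zariski tangent direction of $\Spec(R/I)$. So the tangent space at $p$ has dimension $\dim X$. The local ring of $R/I$ at $p$ is therefore a regular local ring, hence reduced. Since $I$ is primary, $R/I$ embeds in this local ring. Thus $I=\sqrt I$ is generated by linear forms, contradicting $0\ne I\subseteq\mm^2$.
\end{proof}

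\end{document}
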